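# A short proof that subcritical belt spheres bound in symplectic fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghiggini, Niederkrüger and Wendl proved that the belt sphere of a subcritical contact surgery is null-homologous in every semipositive weak filling. In aspherical fillings it is null-bordant, and in low dimensions null-homotopic. We give a short proof of their full theorem using only closed holomorphic spheres. The proof also shows that in an aspherical filling the homotopy class of the belt sphere has finite order, in all dimensions.

## 1. Introduction

Let $(M,\xi=\ker\alpha)$ be a closed cooriented contact manifold of dimension $2n-1$. A compact symplectic manifold $(W,\omega)$ with oriented boundary $M$ is a *weak filling* if $\xi$ is the field of complex tangencies of an $\omega$-tame almost complex structure that makes $M$ strictly pseudoconvex [MNW]. Then $\omega_M:=\omega|_{TM}$ and $d\alpha$ tame a common complex structure on $\xi$, so
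$$\alpha\wedge(\omega_M+t\,d\alpha)^{n-1}>0\qquad\text{for all }t\ge0. \tag{1}$$
The filling is *aspherical* if $\omega$ vanishes on $\pi_2(W)$. It is *semipositive* if no $A\in\pi_2(W)$ has $\omega(A)>0$ and $3-n\le c_1(A)<0$.

**Theorem.** *Let $(M,\xi)$, of dimension $2n-1\ge3$, be obtained by a contact surgery of index $0\le k\le n-1$. Let $S\subset M$ be the belt sphere, of dimension $m=2n-k-1$, and let $(W,\omega)$ be a weak filling of $(M,\xi)$.*

*(a) If $W$ is semipositive, then $[S]=0$ in $H_m(W;\mathbb Z)$.*

*(b) If $W$ is aspherical, then $[S]=0$ in $\Omega^{SO}_m(W)$. If moreover $m\le4$ or $k=0$, then $S$ is null-homotopic in $W$.*

*(c) If $W$ is aspherical, then $[S]$ has finite order in $\pi_m(W)$.*

The condition "$m\le4$ or $k=0$" holds whenever $\dim M\le5$, and also when $\dim M=7$ and $k=3$. So (a) and (b) contain all of [GNW, Theorem 1.2].

### Previous work

In dimension three, Eliashberg [El] proved the stronger result that a filling of a contact connected sum arises by attaching a 1-handle to a filling. For $k=0$, part (b) follows from the Eliashberg–Floer–McDuff theorem [Mc]. For $k=1$, Geiges and Zehmisch [GZ] used holomorphic discs to show that $S$ is null-homologous in $M$ if some contact form has no contractible Reeb orbit.

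To my knowledge, the only proof of (a) and (b) in general is the original one in [GNW]. It deforms $S$ to the boundary of a polydisc, foliates part of it by Legendrian open books, and studies discs with moving totally real boundary conditions. It requires:

- regularity and uniqueness results for Bishop discs;
- a proof that the discs are simple and do not bubble at the boundary;
- an analysis of a moduli space with corners;
- a separate proof of orientability;
- handle surgery on the moduli space.

It also quotes Eliashberg's theorem for dimension three.

### What is new

The proof below needs none of these steps and includes dimension three. We cap off only a neighbourhood of $S$, using a piece of $\mathbb C^{n-1}\times\mathbb{CP}^1$. We then study spheres homologous to the $\mathbb{CP}^1$ factor, with $k$ real conditions imposed *at their single point at infinity*.

The capped manifold is neither closed nor convex. The main new observation (Lemma 4) is that this one-point condition nevertheless confines the spheres to a compact set, by an elementary estimate for harmonic conjugates. The spheres are automatically simple, their moduli space is automatically oriented, and they sweep out the required null-bordism. The homotopy statements then follow from standard facts about suspensions. Part (c) appears to be new.

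Several ideas are borrowed. Capping a filling and sweeping it out by spheres goes back to Gromov [Gr] and McDuff [Mc]. Product caps with a $\mathbb{CP}^1$ factor are used in [BGZ], and partial caps in [MNW]. The long cylindrical model for a neighbourhood of $S$ comes from [GZ, GNW]. Exploiting the triviality of the universal curve is an idea from [GNW].

## 2. The partial cap

Write points of $\mathbb C^n=\mathbb C^k\times\mathbb C^{n-k-1}\times\mathbb C$ as $(x+iy,w,z)$. The last factor exists because $k<n$. Put $p=(x,w)\in\mathbb R^{m-1}$, and use $(y,p,z)$ as coordinates. With the convention $d^cg=dg\circ J$, set
$$f=|p|^2+|z|^2,\qquad \lambda=-\tfrac12d^cf=x\cdot dy+\theta,$$
where $\theta=\sum r_j^2\,d\varphi_j$ in polar coordinates on the $(w,z)$-space. The function $f$ is strictly plurisubharmonic (psh).

The cylinder $C_\infty=\{f=1\}=\mathbb R^k\times S^m$ carries the contact structure $\ker\lambda$, which is its field of complex tangencies. The Liouville flow $(y,x,w,z)\mapsto(y,sx,\sqrt s\,w,\sqrt s\,z)$, $s>0$, identifies $\{f>0\}$ with the symplectization of $C_\infty$. Write $S_b=C_\infty\cap\{y=b\}$.

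**Lemma 1.** *The belt sphere has a neighbourhood contactomorphic to all of $C_\infty$, with $S$ corresponding to $S_0$.*

*Proof.* Weinstein's handle [We] is a region of $\mathbb C^n$ with Liouville form $2x\cdot dy+y\cdot dx+\theta$. After rescaling $y$, this form is $\lambda_{1/2}$, where $\lambda_t=\lambda+t\,y\cdot dx$. Near the belt sphere, $M$ is a hypersurface transverse to the Liouville field, and $S$ is its intersection with $\{y=0\}$.

For $0\le t\le\frac12$, the Liouville field of $\lambda_t$ is $(x\,\partial_x-ty\,\partial_y)/(1-t)$ plus half the radial field in $(w,z)$. It is transverse to $C_\infty$, so each $\lambda_t$ is a contact form there. Sliding along the Liouville flow of $\lambda_{1/2}$ identifies the germ of $(M,\xi)$ along $S$ with that of $(C_\infty,\ker\lambda_{1/2})$ along $S_0$.

Since $\dot\lambda_t$ vanishes at every point of $S_0$, so does the vector field in Gray's stability argument. Its flow therefore exists near $S_0$ and fixes $S_0$. Hence $S$ has a neighbourhood of the form $(C_\infty\cap\{|y|<\varepsilon\},\ker\lambda)$.

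Finally, take a diffeomorphism $\mathbb R^k\to\{|y|<\varepsilon\}$ fixing $0$. Its cotangent lift in $(y,x)$, times the identity in $(w,z)$, preserves $\lambda$. It therefore induces a contactomorphism $C_\infty\to C_\infty\cap\{|y|<\varepsilon\}$ preserving $S_0$. ∎

From now on $C_\infty\subset M$. By dilating a bump function, choose a smooth compactly supported $h:\mathbb R^k\to[0,5]$ with $h=5$ on $\{|y|\le3\}$ and $\operatorname{Hess}h<2\,\mathrm{Id}$. Then
$$f-h(y)\ \text{ is strictly psh on }\mathbb C^n. \tag{2}$$
Fix $R>3$ with $\operatorname{supp}h\subset\{|y|<R\}$. If $k=0$, then $h=5$ and all conditions on $y$ below are vacuous.

Let $z$ range over $\mathbb{CP}^1=\mathbb C\cup\{\infty\}$, and define
$$C=\{f=1,\ |y|\le R\},\qquad E=\{f\ge1,\ |y|\le R,\ |p|\le3\}\subset\mathbb C^{n-1}\times\mathbb{CP}^1 .$$
Glue the cap $E$ to $W$ along $C$ to get the compact space $\overline X=W\cup_CE$. Its interior is the open manifold
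$$X=\mathring W\cup\big(E\cap\{|y|<R,\ |p|<3\}\big).$$
Let $D=E\cap\{z=\infty\}$.

**Lemma 2.** *There is a retraction $r:\overline X\to W$ with $r(E)=C$. After adding a collar to $W$ and rescaling $\omega$, the form $\omega$ extends to a symplectic form on $\overline X$ taming an almost complex structure $J_0$ such that $J_0=i$ on $E$ and $M$ is strictly $J_0$-convex.*

Adding a collar and rescaling change neither the hypotheses nor the conclusions of the theorem.

*Proof.* Choose $\chi:\mathbb{CP}^1\to[0,1]$ smooth, equal to $0$ on $\{|z|\le2\}$ and to $1$ near $\infty$. Choose a unit vector $p_1\in\mathbb R^{m-1}$. The map
$$(y,p,z)\longmapsto\big(y,\ p+4\chi(z)p_1,\ (1-\chi(z))z\big)$$
is the identity near $C$. It sends $E$ into $\{f>0\}\subset\mathbb C^n$, because $|p|\le3$ on $E$. Composing it with the projection to $C_\infty$ along the Liouville flow gives a smooth retraction $\pi:E\to C$. Let $r$ be $\pi$ on $E$ and the identity on $W$.

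Choose the contact form $\alpha$ equal to $\lambda$ near $C$. By (1), the form $\omega_M+d(t\alpha)$ is symplectic on $[0,L]\times M$ for every $L$. By the neighbourhood theorem for hypersurfaces, this collar glues symplectically to $W$. Attach it, divide the symplectic form by $L$, and put $s=t/L$. On the outer part $[\frac12,1]\times M$ the form is now
$$d(s\alpha)+L^{-1}\omega_M .$$

Attach $E$ along $\{1\}\times C$, using the Liouville flow to identify $s\alpha$ with $\lambda$. The compact space $Y=([\frac12,1]\times M)\cup E$ does not depend on $L$. It carries a symplectic form $\Omega_0$, equal to $d(s\alpha)$ on the collar. On $E$, this form is $d\lambda$ with its $z$-summand replaced by an area form on $\mathbb{CP}^1$ that agrees with that summand on $\{|z|\le2\}$.

Choose an $\Omega_0$-compatible $J_0$ on $Y$ that equals $i$ near $E$ and preserves $\xi$ along $\{1\}\times M$. This hypersurface is strictly $J_0$-convex, since $d\alpha$ tames $J_0|_\xi$.

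The map $\pi$ extends smoothly to $\pi:Y\to M$ by the projection of the collar. The closed form $\Omega_0+L^{-1}\pi^*\omega_M$ on $Y$ matches the symplectic form on the enlarged $W$. For large $L$ it tames $J_0$, by compactness of $Y$, and hence is symplectic. Extend $J_0$ tamely over the rest of $W$. ∎

## 3. Confining the spheres

Let $J$ be any smooth tame almost complex structure on $\overline X$ that equals $J_0$ at all points of $M\cup E$. Then $M$ is still strictly $J$-convex. By continuity, $f$ and $f-h(y)$ are still strictly psh near $E\setminus D$.

**Lemma 3.** *There is a compact set $K\subset X\setminus D$, containing $E\cap\{f\le5,\ |y|\le3\}$, such that every $J$-holomorphic disc in $X\setminus D$ with boundary in $K$ lies in $K$.*

*Proof.* Since $h\ge0$, and $h=0$ near $|y|=R$, a partition of unity gives a smooth function $\psi$ on $\overline X\setminus D$ with the following properties:

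- $\psi=f-h(y)$ near $E\setminus D$;
- $\psi<1$ on $\mathring W$;
- $\psi=1$ and $d\psi\ne0$ along the closure of $M\setminus C$.

For large $\kappa$, the function $e^{\kappa\psi}$ is psh on an open neighbourhood $U$ of $(M\cup E)\setminus D$. Near $E\setminus D$ this follows from (2). Along the closure of $M\setminus C$ it follows from strict convexity, compactness, and the identity
$$-dd^ce^{\kappa\psi}(v,Jv)=\kappa e^{\kappa\psi}\Big(-dd^c\psi(v,Jv)+\kappa\,d\psi(v)^2+\kappa\,d\psi(Jv)^2\Big).$$

The complement of $U\cup D$ is a compact subset of $\mathring W$, so $\psi\le a$ there for some $a\in(0,1)$. Put $K=\{\psi\le a\}$. This set is compact because $\psi\to\infty$ at $D$. It lies in $X$ because $\psi\ge1$ on $M\setminus C$ and on the faces $|y|=R$ and $|p|=3$ of $E$. It contains $E\cap\{f\le5,\ |y|\le3\}$, where $\psi\le0$. Since $e^{\kappa\psi}$ is psh outside $K$, the maximum principle gives the claim. ∎

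Call the spheres $\{(y,p)\}\times\mathbb{CP}^1\subset X$, for $|y|<R$ and $1\le|p|<3$, *vertical*.

A nonconstant $J$-sphere $u$ in $X$ cannot lie in $D\subset\mathbb C^{n-1}$. So its intersection number $u\cdot D$ counts the poles of $z\circ u$ with multiplicity. If $u\cdot D=1$, then $u$ is simple and meets $D$ transversely at a single point, which we write as $(y_u,p_u,\infty)$.

**Lemma 4.** *Let $u$ be a nonconstant $J$-sphere in $X$.*

*(i) If $u\cdot D=0$, then $u$ lies in $\mathring W$.*

*(ii) If $u\cdot D=1$ and $u$ is not vertical, then $u$ meets $\mathring W$ and $|p_u|\le1$.*

*(iii) If $u\cdot D=1$, $|y_u|\le1$ and $|p_u|\le2$, then $u$ lies in the compact set $K\cup(E\cap\{|y|\le3,\ |p|\le2\})\subset X$.*

*Proof.* (i) Suppose $u$ meets $E$. The maximum of $f\circ u$ on $u^{-1}(E)$ is a local maximum on the sphere, because $f<1$ just outside $E$. As $f$ is strictly psh, $u$ is constant near that point, and hence constant. This is a contradiction.

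(ii) A sphere contained in $E$ has constant projection to $\mathbb C^{n-1}$, so it is vertical. Thus $u$ meets $\mathring W$, and $u^{-1}(E)$ is a proper closed subset of the sphere. The function $|p\circ u|^2$ is subharmonic on its interior. It is at most $1$ on its frontier, which maps to $C$. Hence
$$|p\circ u|\le1\quad\text{on }u^{-1}(E). \tag{3}$$

(iii) We may assume that $u$ is not vertical. The holomorphic map $z\circ u$ from $u^{-1}(E\cap\{|z|>1\})$ to the disc $\{1<|z|\le\infty\}$ is proper. It has exactly one pole, which is simple, so it is biholomorphic. Over this disc, $u$ is therefore the graph of a holomorphic function $(x+iy,w)$ of $\tau=1/z$, $|\tau|<1$.

For a unit vector $v\in\mathbb R^k$, expand $g(\tau)=v\cdot(x+iy)=\sum_{j\ge0}a_j\tau^j$. By (3), $|\operatorname{Re}g|\le1$. For $j\ge1$ and $0<\rho<1$ we have
$$a_j\rho^j=\frac1\pi\int_0^{2\pi}\operatorname{Re}g(\rho e^{it})\,e^{-ijt}\,dt,$$
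so $|a_j|\le2$. Thus $|g(\tau)-g(0)|\le2$ for $|\tau|\le\frac12$. Since $v$ is arbitrary, the part of $u$ in $\{|z|\ge2\}$ satisfies
$$|y|\le|y_u|+2\le3,\qquad |p|\le1 .$$

The rest of $u$ is a disc in $X\setminus D$. On its boundary $|z|=2$, so $f\le5$ and $|y|\le3$ there. By Lemma 3, this disc lies in $K$. ∎

## 4. The null-bordism

We use three standard facts.

**Transversality** [MS, Theorems 3.1.6 and 6.2.6]. For generic $J$ as in §3, every simple sphere meeting $\mathring W$ is regular. More generally, consider simple stable maps of genus zero whose nonconstant components all meet $\mathring W$. Here "simple" means that these components are simple and have distinct images. Those of a fixed combinatorial and homological type, with total Chern number $c$, with $\mu$ marked points and with $\ell$ nodes, form an oriented manifold of dimension
$$2n-6+2c+2\mu-2\ell. \tag{4}$$
As usual, it suffices to perturb $J$ in $\mathring W$ (cf. [MS, Remark 3.2.3]). Indeed, each nonconstant component has an open set of injective points mapped into $\mathring W$ away from the other components. A cokernel element of the universal linearized problem vanishes on that set, and hence everywhere by unique continuation.

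**Compactness** [MS, Theorem 5.3.1]. A sequence of $J$-spheres with bounded area in a fixed compact set has a subsequence converging to a stable map.

**Pseudocycles** [Zi, Theorem 1.1]. Let $N$ be an oriented $(m+1)$-manifold with compact boundary, and let $F:N\to X$ be smooth with relatively compact image. Its *limit set* consists of the limits of $F(q_j)$ over sequences $q_j$ with no convergent subsequence. If this set is covered by countably many smooth images of manifolds of dimension at most $m-1$, then $F_*[\partial N]=0$ in $H_m(X;\mathbb Z)$.

### The construction

Fix a generic $J$. Let $\mathcal M$ be the space of unparametrized $J$-spheres in $X$ that are homologous to some vertical sphere. This involves one homology class if $m\ge3$, and at most two if $m=2$.

Each $u\in\mathcal M$ has $u\cdot D=1$ and $c_1(u)=2$, and in particular is simple. A vertical sphere is regular, because its linearized operator is the Dolbeault operator of $\mathcal O(2)\oplus\mathcal O^{n-1}$. The other spheres are regular by Lemma 4(ii) and transversality. Hence $\mathcal M$ is an oriented manifold of dimension $2n-2$.

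Each $u\in\mathcal M$ has a unique parametrization with
$$z(u(\zeta))=\zeta+O(1/\zeta)\quad\text{as }\zeta\to\infty .$$
To obtain it, put the pole at $\infty$ and make an affine change of $\zeta$. This parametrization depends smoothly on $u$, and we always use it.

Choose a regular value $b$ of the map $u\mapsto y_u$, with $|b|<1$, and set
$$Q=\{u\in\mathcal M:\ y_u=b,\ |p_u|\le2\}.$$
By Lemma 4(ii), the part of $Q$ where $|p_u|>1$ consists exactly of the vertical spheres over $\{y=b,\ 1<|p|\le2\}$. So $Q$ is an orientable manifold of dimension $2n-2-k=m-1$, and its boundary is identified with that of the ball $B=\{|p|\le2\}$.

Put $P=Q\cup_{\partial B}B$. This manifold is orientable, since $\partial B$ is connected if $m\ge3$, and $P$ is one-dimensional if $m=2$. Let $\Delta$ be the $(m+1)$-ball $\{|p|^2+|z|^2\le1\}\subset B\times\mathbb{CP}^1$. Define
$$N=(P\times\mathbb{CP}^1)\setminus\mathring\Delta,$$
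and define $F:N\to X$ by
$$F(u,\zeta)=u(\zeta)\quad(u\in Q),\qquad F(p,\zeta)=(b,p,\zeta)\quad(p\in B).$$
The two formulas agree over $\partial B$. The map $F$ is smooth if we use a coordinate $t$ across $\partial B\subset P$ with $|p|=2-t^2$. By Lemma 4(iii), its image is relatively compact.

The map $F$ sends $\partial N=\partial\Delta$ diffeomorphically onto $S_b$, which is isotopic to $S$ in $M$. It therefore suffices to prove the theorem for $S_b$.

By Lemma 4(iii), every sequence in $Q$ has a subsequence converging to a stable map in $X$. Exactly one nonconstant component $u_0$ of the limit meets $D$. It has $u_0\cdot D=1$ and $y_{u_0}=b$. We call the other nonconstant components *bubbles*. They lie in $\mathring W$ by Lemma 4(i). If there are no bubbles, the subsequence converges in $Q$.

### Proof of the bordism statement in (b)

If $W$ is aspherical, there are no bubbles. So $Q$, $P$ and $N$ are compact, and $r\circ F:N\to W$ is an oriented null-bordism of $S_b$. ∎

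### Proof of (a)

By (4), a simple $J$-sphere in $\mathring W$ has $c_1\ge3-n$. By semipositivity it has $c_1\ge0$.

A point $q$ in the limit set of $F$ lies on a limiting stable map with at least one bubble. Add a marked point mapping to $q$. Replace multiple covers by their underlying simple spheres, and discard repeated images. This gives a simple stable map with the same image and a marked point mapping to $q$ [MS, Proposition 6.1.2].

This map still contains $u_0$ and a bubble. So it has at least one node and, by connectedness, all its components meet $\mathring W$. Its total Chern number is at most $2$, because bubbles have $c_1\ge0$. By (4), it belongs to one of countably many manifolds of dimension at most
$$2n-6+4+2-2=2n-2 .$$

These manifolds do not depend on $b$. By Sard's theorem, we may choose $b$ to be also a regular value of the smooth map $y_{u_0}$ on each of them. The limit set of $F$ is then covered by countably many smooth images of manifolds of dimension at most $2n-2-k=m-1$. Hence $[S_b]=0$ in $H_m(X;\mathbb Z)$. Applying $r$ gives $[S_b]=0$ in $H_m(W;\mathbb Z)$. ∎

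## 5. The homotopy statements

Let $W$ be aspherical. Replace $P$ by its component containing $B$, so that $P$ is a closed connected oriented $(m-1)$-manifold. Writing $\Sigma$ for suspension, put
$$T=(P\times\mathbb{CP}^1)/(P\times\{\infty\})=\Sigma^2(P_+)\simeq S^2\vee\Sigma^2P,\qquad T_0=T\setminus\mathring\Delta .$$
The space $T$ is simply connected. So is $T_0$, since $\dim\Delta\ge3$.

The map $r\circ F$ sends $P\times\{\infty\}$ into $C\simeq S^m$. This restriction is null-homotopic because $\dim P<m$. After a homotopy relative to $\partial N$, the map $r\circ F$ therefore descends to a map
$$G:T_0\to W$$
that sends $\partial\Delta$ diffeomorphically onto $S_b$.

By the relative Hurewicz theorem,
$$\pi_{m+1}(T,T_0)\cong H_{m+1}(T,T_0)\cong H_{m+1}(T)=\mathbb Z\,[T],$$
with generator $\Delta$. The exact sequence $\pi_{m+1}(T)\to\pi_{m+1}(T,T_0)\to\pi_m(T_0)$, followed by $G_*$, gives the following criterion:

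$(*)$ *If $j[T]$ is represented by a map $S^{m+1}\to T$, then $j[S_b]=0$ in $\pi_m(W)$.*

**Proof of (c).** A simply connected suspension is rationally a wedge of spheres, so its rational Hurewicz map is onto in positive degrees [FHT, Theorem 24.5]. Thus $(*)$ applies for some $j\ne0$. ∎

**Proof of (b) for $m\le4$.** An oriented manifold of dimension at most three is stably parallelizable. So for large $l$, the manifold $P$ embeds in $S^{m-1+l}$ with trivial normal bundle. The Pontryagin–Thom collapse gives a map $S^{m-1+l}\to\Sigma^lP$ representing the top homology class.

The space $\Sigma^2P$ is 2-connected, and $m+1\le5$. By Freudenthal's theorem [Ha, Corollary 4.24], the suspension map $\pi_{m+1}(\Sigma^2P)\to\pi_{m-1+l}(\Sigma^lP)$ is onto. So the top class of $\Sigma^2P$ is spherical, and $(*)$ applies with $j=1$. ∎

**Proof of (b) for $k=0$.** We may assume that $W$ is connected. Here $S$ is a component of $\partial W$. Since it is null-homologous, it is all of $\partial W$. Extend $G$ by the identity of $\Delta$ to a map from $T$ to the closed manifold $\widehat W=W\cup_S\Delta$.

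The composite $P\times\mathbb{CP}^1\to T\to\widehat W$ has degree $\pm1$. It is therefore surjective on $\pi_1$ and injective on cohomology with coefficients in any field. Since $T$ is a simply connected suspension, $\widehat W$ is simply connected and all its cup products of positive-degree classes vanish. By Poincaré duality, $\widehat W$ is a homology sphere over every field, and hence over $\mathbb Z$. Thus $W$ is simply connected and acyclic, so it is contractible. ∎

This completes the proof of the theorem.
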